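\documentclass[reqno]{amsart}

\usepackage[dvipsnames]{xcolor}
\usepackage{amsmath,amssymb,booktabs,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbf{X}}
\newcommand{\stfrak}{\mathfrak{st}}
\newcommand{\lc}{\lambda_{\mathrm{LC}}}
\newcommand{\lead}{\lambda_{\mathrm{lead}}}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\title[The leading term of a forest in the star-basis]{A short proof of the leading term theorem for forests in the star-basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

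\begin{document}

\begin{abstract}
Gonzalez, Orellana and Tomba found the lexicographically smallest partition that appears when the chromatic symmetric function of a forest is expanded in the star-basis, and they computed its coefficient. We obtain both results from one short induction. The induction runs over forests in which an arbitrary set of leaves has been set aside. For these, the product formula for the coefficient remains true, although its value may be zero. The same argument shows that the leading partition is also the smallest in dominance order.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The \emph{chromatic symmetric function} goes back to a 1995 paper of Stanley \cite{Stanley}. For a finite simple graph $G$ and commuting variables $x_1,x_2,\ldots$, it is the series
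\[
\X_G=\sum_{\kappa}\ \prod_{v\in V(G)}x_{\kappa(v)},
\]
with one term for each proper coloring $\kappa$ of $G$ by positive integers. Stanley asked whether $\X_G$ tells non-isomorphic trees apart. The answer is yes for trees with at most 29 vertices \cite{HeilJi}, for spiders \cite{MMW} and for caterpillars \cite{LoeblSereni}, among other families.

One approach to this question uses the \emph{star-basis} $\{\stfrak_\lambda\}$ of Cho and van Willigenburg \cite{ChoVW}, which consists of the chromatic symmetric functions of disjoint unions of stars. Aliste-Prieto, de Mier, Orellana and Zamora \cite{ADOZ} showed how to expand $\X_G$ in this basis by iterating the \emph{deletion-near-contraction} (DNC) relation. This relation has its origin in work of Chmutov, Duzhin and Lando \cite{CDL} on knot invariants.

The main result of Gonzalez, Orellana and Tomba \cite[Theorems 4.15 and 4.28]{GOT} identifies the first term of this expansion for every forest $F$. Let $\lc(F)$ list the orders of the stars that remain when all edges between non-leaves are deleted. Call a vertex \emph{deep} if it has degree at least two and no leaf is adjacent to it. Their result is that
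\begin{equation}\label{eq:intro}
\X_F=\prod_{v\text{ deep}}\bigl(1-\deg(v)\bigr)\cdot\stfrak_{\lc(F)}+\text{lexicographically larger terms}.
\end{equation}
They used it to reconstruct all trees of diameter at most five, and to find the dimension of the span of the functions $\X_T$ for $n$-vertex trees $T$. The leading partition has since been applied to linear relations among chromatic symmetric functions \cite{OrellanaTom} and to the reconstruction of further trees \cite{Zeng}. An analogue for unicyclic graphs is proved in \cite{Unicyclic}.

The proof of \eqref{eq:intro} in \cite{GOT} studies the ternary tree of forests produced by the DNC algorithm. A case analysis describes how each step changes $\lc$. The theorem of \cite{ADOZ} that the algorithm has no cancellation then gives the leading partition. The coefficient comes from a second induction, which counts paths in the ternary tree for a specially chosen order of the edges. We know of no other proof in the literature. There is also a formula for $\X_T$ as a sum over sets of internal edges \cite[Corollary 5.11]{ADOZ}, restated in \cite{OrellanaTomba}. It gives \eqref{eq:intro} readily for trees without deep vertices, but otherwise it contributes terms of both signs to the coefficient in question.

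In this paper we prove \eqref{eq:intro} by a single induction, in which the DNC relation is applied once, to an arbitrary edge. What makes $\lc$ hard to follow is that deleting an edge can create new leaves. We therefore set some leaves aside at the start, record them as vertex weights, and pay no attention to leaves that deletion creates later. The formula remains true in this generality (Theorem~\ref{thm:weighted}), since a leaf that was not set aside simply contributes a factor $1-1=0$. The inductive step then comes down to the identities
\[
(1-b)-1=-b\qquad\text{and}\qquad(1-a)(1-b)-(1-a-b)=ab.
\]
The only result we quote is that the star-basis is a basis.

The tools are not ours. The DNC relation and the recording of leaves as weights both come from \cite{ADOZ}, where the latter gives the \emph{core} of a graph; weighted graphs were used earlier in \cite{CDL,NobleWelsh,CrewSpirkl}. Comparing partitions across the three DNC operations is the idea of \cite[Theorem 4.12]{GOT}. Our contribution is the stronger statement in Theorem~\ref{thm:weighted}, which can be proved directly by induction.

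Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:dnc} recalls the DNC relation together with its proof. In Section~\ref{sec:leading} we prove the weighted theorem, deduce \eqref{eq:intro}, and strengthen it to dominance order.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and definitions}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Graph theory}
We use the terminology of \cite{GOT}. Graphs are finite, simple and nonempty. A vertex is a \defn{leaf} if its degree is one and \defn{internal} if its degree is at least two. An internal vertex with no leaf among its neighbors is \defn{deep}. An edge is \defn{internal} if both of its endpoints are, and $I(F)$ stands for the set of internal edges of a forest $F$.

The \defn{star} $St_k$ consists of one vertex with $k-1$ leaves attached. Every component of $F\setminus I(F)$ is a star. The orders of these stars, in weakly decreasing order, form the \defn{leaf component partition} $\lc(F)$.

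\subsection{Symmetric functions}
For a partition $\lambda=(\lambda_1,\lambda_2,\ldots)$, let $St_\lambda$ be the disjoint union of the stars $St_{\lambda_i}$, and put $\stfrak_\lambda=\X_{St_\lambda}$.

\begin{theorem}[\cite{ChoVW}, Theorem 5]\label{thm:basis}
The functions $\stfrak_\lambda$ with $\lambda\vdash n$ form a basis of the space of homogeneous symmetric functions of degree $n$ over $\mathbb{Q}$.
\end{theorem}

We compare partitions of $n$ in \defn{lexicographic order}, so $\mu>\lambda$ means that $\mu_i>\lambda_i$ at the first index $i$ where they differ. If $\X_F=\sum_\lambda c_\lambda\stfrak_\lambda$, then the least $\lambda$ with $c_\lambda\neq0$ is the \defn{leading partition} $\lead(\X_F)$, and its coefficient is the \defn{leading coefficient}. We write
\[
\mathcal{H}_\lambda=\operatorname{span}_{\mathbb{Q}}\{\stfrak_\mu:\mu>\lambda\}
\]
for the space of terms higher than $\stfrak_\lambda$.

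\begin{lemma}\label{lem:order}
Let $r\geq s$ be two parts of $\lambda$, and let $1\leq t\leq s$. If $\mu$ is obtained by replacing these parts with $r+t$ and $s-t$, omitting a zero part, then $\mu>\lambda$.
\end{lemma}

\begin{proof}
The two partitions have the same parts larger than $r+t$, and $\mu$ has one more part equal to $r+t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Deletion-Near-Contraction relation}\label{sec:dnc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $e=uv$ be an edge of a forest $F$. Write $F/e$ for the forest in which $e$ is contracted to a vertex $y$. The relation involves three forests, each with as many vertices as $F$.
\begin{itemize}
\item The \defn{deletion} $F\setminus e$ is $F$ without the edge $e$.
\item The \defn{leaf-contraction} $F\odot e$ is $F/e$ with a new vertex $z$ and a new edge $\ell_e=yz$.
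\item The \defn{dot-contraction} $(F\odot e)\setminus\ell_e$ is $F/e$ with a new isolated vertex $z$.
\end{itemize}

\begin{proposition}[\cite{ADOZ}, Proposition 3.1]\label{prop:dnc}
For every edge $e$ of a forest $F$, internal or not,
\[
\X_F=\X_{F\setminus e}-\X_{(F\odot e)\setminus\ell_e}+\X_{F\odot e}.
\]
\end{proposition}

\begin{proof}
The difference $\X_{F\setminus e}-\X_F$ enumerates the proper colorings of $F\setminus e$ in which $u$ and $v$ have the same color. The difference $\X_{(F\odot e)\setminus\ell_e}-\X_{F\odot e}$ enumerates the proper colorings of $(F\odot e)\setminus\ell_e$ in which $y$ and $z$ have the same color. Both therefore enumerate the proper colorings of $F/e$ with the color of $y$ counted twice, so they are equal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The leading term in the star-basis}\label{sec:leading}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

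\subsection{DNC operations and weighted forests}

\begin{definition}
A \defn{weighted forest} $(K,w)$ is a forest $K$ with a positive integer $w(v)$ at each vertex. Let $K[w]$ be the forest obtained by attaching $w(v)-1$ new leaves to each vertex $v$ of $K$. Let $\lambda(w)$ be the partition whose parts are the weights, and put
\[
c(K,w)=\prod_{v\,:\,w(v)=1}\bigl(1-\deg_K(v)\bigr).
\]
\end{definition}

We allow leaves of $K$ to have weight $1$, so one forest can arise from several weighted forests. For instance, $St_3$ arises from a single vertex of weight $3$, for which $c=1$. It also arises from an edge with weights $2$ and $1$, for which $c=0$. With this freedom, the DNC operations have a uniform description.

\begin{lemma}\label{lem:operations}
Let $e=uv$ be an edge of a weighted forest $(K,w)$, where $u,v$ have weights $r,s$ and have degrees $a+1,b+1$ in $K$. Then
\begin{equation}\label{eq:dnc}
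\X_{K[w]}=\X_{K_1[w_1]}-\X_{K_2[w_2]}+\X_{K_3[w_3]},
\end{equation}
where the weighted forests $(K_i,w_i)$ are given below. Each has one edge fewer than $K$, and all vertices other than $u$ and $v$ keep their weights and degrees.
\begin{center}
\upshape
\begin{tabular}{ccccc}
\toprule
$i$ & $K_i$ & in place of $u,v$ & weights & degrees in $K_i$\\
\midrule
$1$ & $K\setminus e$ & $u,\ v$ & $r,\ s$ & $a,\ b$\\
$2$ & $(K/e)\sqcup\{z\}$ & $y,\ z$ & $r+s-1,\ 1$ & $a+b,\ 0$\\
$3$ & $K/e$ & $y$ & $r+s$ & $a+b$\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:dnc} to the edge $e$ of $K[w]$. Deletion gives $K_1[w_1]$. Contracting $e$ collects $(r-1)+(s-1)$ attached leaves at $y$. Adding $z$ as an isolated vertex then gives $K_2[w_2]$, and adding it as one more leaf at $y$ gives $K_3[w_3]$. The degrees are as stated because $u$ and $v$ have no common neighbor.
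\end{proof}

\subsection{The leading partition and its coefficient}

\begin{theorem}\label{thm:weighted}
For every weighted forest $(K,w)$,
\[
\X_{K[w]}\equiv c(K,w)\,\stfrak_{\lambda(w)}\pmod{\mathcal{H}_{\lambda(w)}}.
\]
\end{theorem}

\begin{proof}
Write $\lambda=\lambda(w)$, and use induction on the number of edges of $K$. If there are none, then $K[w]=St_\lambda$ and $c(K,w)=1$.

Otherwise apply Lemma~\ref{lem:operations} to any edge $uv$, labeled so that $r\geq s$. We have $\lambda(w_1)=\lambda$, and also $\lambda(w_2)=\lambda$ if $s=1$. By Lemma~\ref{lem:order}, we have $\lambda(w_3)>\lambda$, and also $\lambda(w_2)>\lambda$ if $s\geq2$. Whenever $\lambda(w_i)>\lambda$, the induction hypothesis puts $\X_{K_i[w_i]}$ in $\mathcal{H}_\lambda$. Applying the induction hypothesis to the remaining terms of \eqref{eq:dnc}, we get $\X_{K[w]}\equiv\gamma\,\stfrak_\lambda\pmod{\mathcal{H}_\lambda}$, where
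\[
\gamma=\begin{cases}
c(K_1,w_1)&\text{if }s\geq2,\\
c(K_1,w_1)-c(K_2,w_2)&\text{if }s=1.
\end{cases}
\]
Let $P$ be the product of the factors of $c(K,w)$ that come from vertices other than $u$ and $v$. Reading the other factors from the table gives
\[
\gamma=\begin{cases}
P&\text{if }r\geq s\geq2,\\
\bigl((1-b)-1\bigr)P=-bP&\text{if }r>s=1,\\
\bigl((1-a)(1-b)-(1-a-b)\bigr)P=abP&\text{if }r=s=1.
\end{cases}
\]
Since $1-\deg_K(u)=-a$ and $1-\deg_K(v)=-b$, this is $c(K,w)$ in every case.
\end{proof}

The theorem of Gonzalez, Orellana and Tomba is the case in which as many leaves as possible are set aside.

\begin{theorem}[\cite{GOT}, Theorems 4.15 and 4.28]\label{thm:main}
If $F$ is a forest whose deep vertices are $u_1,\ldots,u_m$, then $\lead(\X_F)=\lc(F)$, and the leading coefficient is
\[
(-1)^m\prod_{i=1}^m\bigl(\deg(u_i)-1\bigr).
\]
\end{theorem}

\begin{proof}
Obtain $K$ from $F$ by removing every leaf, except that only one vertex is removed from each two-vertex component. Let $w(v)$ be one more than the number of removed neighbors of $v$. Then $F=K[w]$ and the edges of $K$ are the internal edges of $F$, so $\lambda(w)=\lc(F)$.

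The vertices of weight $1$ are the isolated vertices and the deep vertices of $F$, and they have the same degrees in $K$ as in $F$. An isolated vertex contributes a factor $1$, so $c(K,w)=\prod_{i=1}^m(1-\deg(u_i))$. This is nonzero because each $\deg(u_i)\geq2$. The claim now follows from Theorems~\ref{thm:weighted} and~\ref{thm:basis}.
\end{proof}

\begin{example}
The five-vertex path $P_5$ is $K[w]$ for the weighted forest on the left below, with $\lambda(w)=(2,2,1)$. The other three pictures come from Lemma~\ref{lem:operations} at the edge $e$.
\begin{center}
\begin{tikzpicture}[thick,wt/.style={circle,draw,inner sep=1.5pt,font=\small}]
\node[wt] (a1) at (0,0) {$2$};
\node[wt] (a2) at (0.9,0) {$1$};
\node[wt] (a3) at (1.8,0) {$2$};
\draw[red] (a1)--node[above,black]{$e$}(a2);
\draw (a2)--(a3);
\node at (0.9,-0.7) {$(K,w)$};

\node[wt] (b1) at (3.4,0) {$2$};
\node[wt] (b2) at (4.3,0) {$1$};
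\node[wt] (b3) at (5.2,0) {$2$};
\draw (b2)--(b3);
\node at (4.3,-0.7) {$(K_1,w_1)$};

\node[wt] (c1) at (6.8,0) {$1$};
\node[wt] (c2) at (7.7,0) {$2$};
\node[wt] (c3) at (8.6,0) {$2$};
\draw (c2)--(c3);
\node at (7.7,-0.7) {$(K_2,w_2)$};

\node[wt] (d1) at (10.2,0) {$3$};
\node[wt] (d2) at (11.1,0) {$2$};
\draw (d1)--(d2);
\node at (10.65,-0.7) {$(K_3,w_3)$};
\end{tikzpicture}
\end{center}
Equation \eqref{eq:dnc} reads
\[
\X_{P_5}=\stfrak_{(3,2)}-\bigl(\stfrak_{(2,2,1)}-\stfrak_{(3,1,1)}+\stfrak_{(4,1)}\bigr)+\bigl(\stfrak_{(3,2)}-\stfrak_{(4,1)}+\stfrak_{(5)}\bigr).
\]
The deletion turns the deep vertex into a leaf, which changes the leaf component partition to $(3,2)$. The induction does not need to track this change. It records only that $c(K_1,w_1)=0$ and $c(K_2,w_2)=1$, so the leading coefficient is $0-1=-1$.
\end{example}

Recall that $\mu$ \defn{dominates} $\lambda$ if $\mu_1+\cdots+\mu_k\geq\lambda_1+\cdots+\lambda_k$ for all $k$. Our proof gives the following strengthening with no further work.

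\begin{corollary}\label{cor:dominance}
If $\stfrak_\mu$ has a nonzero coefficient in $\X_F$ for a forest $F$, then $\mu$ dominates $\lc(F)$.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:weighted} uses only that $>$ is a strict partial order satisfying Lemma~\ref{lem:order}. Strict dominance is such an order. Indeed, moving $t$ units from a later part to an earlier one raises some partial sum and lowers none, and sorting the result lowers none either. Apply this version of Theorem~\ref{thm:weighted} to the pair $(K,w)$ from the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The absence of cycles is used for the degrees in Lemma~\ref{lem:operations}, and it cannot be dropped. The triangle has chromatic symmetric function $-\stfrak_{(2,1)}+2\,\stfrak_{(3)}$, whereas \eqref{eq:intro} would predict the term $-\stfrak_{(1,1,1)}$.
\end{remark}

\end{document}
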